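\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\numberwithin{equation}{section}

\begin{document}

\title{On the differences of long sets of lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Krull monoid with finite class group $G$ and prime divisors in all classes, and let $\Delta_1(G)$ be the set of differences of arbitrarily long almost arithmetical progressions among its sets of lengths. This set lies between the set of minimal distances $\Delta^*(G)$ and the set of all divisors of elements of $\Delta^*(G)$. We show that it equals the upper bound if $G$ is cyclic of prime power order, and that it agrees with the upper bound from $\log |G|$ onwards for every cyclic group $G$. This yields a description of $\Delta_1(G)$ by continued fractions. We deduce that $\Delta^*(G)\ne\Delta_1(G)$ for almost all cyclic groups, and that for a group of odd prime order $p$ the two sets coincide if and only if $p\in\{3,5,7,13\}$.
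\end{abstract}

\maketitle

\section{Introduction}\label{1}

Let $H$ be a Krull monoid whose class group $G$ is finite with $|G|\ge3$ and which has prime divisors in all classes. Rings of integers of number fields with class number at least three provide the classical examples. The sets of lengths of $H$ form a system $\mathcal L(G)$ that depends on $G$ alone. Its long members are almost arithmetical multiprogressions, and two finite sets govern their differences (\cite[Chapter 4]{GHK}).

The first one is the \emph{set of minimal distances} $\Delta^*(G)$. It consists of the numbers $\min\Delta(G_0)$, where $G_0$ runs through the subsets of $G$ that are not half-factorial. The second one is the set $\Delta_1(G)$ of all $d\in\N$ such that $\mathcal L(G)$ contains arbitrarily long almost arithmetical progressions with difference $d$. Explicitly, $d\in\Delta_1(G)$ if for every $N\in\N$ there are $L\in\mathcal L(G)$ and $y\in\Z$ with
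\[
\{y,y+d,\ldots,y+Nd\}\subset L\subset y+d\Z\,.
\]
By its definition, $\Delta_1(G)$ can be read off from the system $\mathcal L(G)$, whereas $\Delta^*(G)$ is the set to which the methods of zero-sum theory apply. They are linked by the following result (\cite[Corollary 4.3.16]{GHK}), which is a standard tool for recovering class groups from sets of lengths (see \cite[Lemmas 2.2 and 2.3]{Zh} for a recent use).

\medskip
\noindent
{\bf Theorem A.} \emph{For every finite abelian group $G$ with $|G|\ge3$,}
\[
\Delta^*(G)\subset\Delta_1(G)\subset\{d\in\N\colon d\text{ divides an element of }\Delta^*(G)\}\,.
\]

Much is known about the left-hand side. Schmid \cite{Sc} studied differences in sets of lengths with a focus on elementary $p$-groups, Geroldinger and Zhong \cite{GZ} determined $\max\Delta^*(G)$ for all $G$, and Plagne and Schmid \cite{PS} determined the large elements of $\Delta^*(G)$ for cyclic groups. The position of $\Delta_1(G)$ between the two bounds is less well understood. To our knowledge, the following problem has been open even for groups of prime order.

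\medskip
\noindent
{\bf Problem.} Which divisors of minimal distances lie in $\Delta_1(G)$? In particular, is $\Delta_1(G)=\Delta^*(G)$?

\medskip
Our first main result answers the first question for cyclic groups, apart from very small differences when the order is not a prime power. Recall that every rational number greater than one has a unique expansion
\[
[[c_1,\ldots,c_s]]=c_1-\cfrac{1}{c_2-\cfrac{1}{\ddots-\cfrac1{c_s}}}
\qquad\text{with integers }c_1,\ldots,c_s\ge2\,.
\]

\begin{theorem}\label{1.1}
Let $G$ be a cyclic group of order $n\ge3$ and let $d\in\N$. Suppose that $n$ is a prime power or that $d\ge\log n$. Then the following statements are equivalent.
\begin{enumerate}
\item[(a)] $d\in\Delta_1(G)$.
\item[(b)] $d$ divides an element of $\Delta^*(G)$.
\item[(c)] There are a divisor $m\ge3$ of $n$ and an integer $e\in[1,m-2]$ coprime to $m$ such that $m/e=[[c_1,\ldots,c_s]]$ with $c_1\equiv\ldots\equiv c_s\equiv2\pmod d$.
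\end{enumerate}
\end{theorem}

The implication (c) $\Rightarrow$ (a) holds for all $d$ and for all finite abelian groups of exponent $n$ (Proposition \ref{3.2}). The second question of the Problem has a negative answer. We write $C_n$ for a cyclic group of order $n$.

\begin{theorem}\label{1.2}~
\begin{enumerate}
\item For an odd prime $p$, we have $\Delta^*(C_p)=\Delta_1(C_p)$ if and only if $p\in\{3,5,7,13\}$.
\item The set of all $n\ge3$ with $\Delta^*(C_n)=\Delta_1(C_n)$ has density zero.
\end{enumerate}
\end{theorem}

We do not decide whether (a) and (b) are equivalent for all finite abelian groups. For cyclic groups, only the case where $n$ is not a prime power and $d<\log n$ remains.

Section \ref{2} provides the required facts on subsets with two elements. The connection between their minimal distances and continued fractions goes back to Geroldinger \cite{Ge} and to Chang, Chapman, and Smith \cite{CCS}. Theorem \ref{1.1} is proved in Section \ref{3}. There we start from a set $\{g,h\}$ with minimal distance $\delta$ and adjoin about $\log_2(\delta/d)$ terms, taken alternately from $\langle g\rangle$ and $\langle h\rangle$. They refine the difference $\delta$ to the difference $d$ without creating any further residue class modulo $d$. Theorem \ref{1.2} is proved in Section \ref{4}.

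\section{Background on minimal distances}\label{2}

For $a,b\in\Z$ we put $[a,b]=\{x\in\Z\colon a\le x\le b\}$, and $d\cdot X=\{dx\colon x\in X\}$ for $X\subset\Z$. Vectors in $\Z^2$ are compared coordinatewise, and $\log$ is the natural logarithm. Let $G$ be an additive finite abelian group and let $G_0\subset G$. Our terminology follows \cite{GHK}.

\medskip
\noindent
{\bf Zero-sum sequences and distances.}
A sequence $S=g_1\cdot\ldots\cdot g_l$ over $G_0$ is an element of the free abelian monoid with basis $G_0$. It has sum $\sigma(S)=\sum_i g_i$ and cross number $\mathsf k(S)=\sum_i1/\ord(g_i)$. The sequences with sum zero form a monoid $\mathcal B(G_0)$, whose atoms are the minimal zero-sum sequences. For $B\in\mathcal B(G_0)$, the set of lengths $\mathsf L(B)$ consists of all $l$ such that $B$ is a product of $l$ atoms, and $\mathcal L(G_0)=\{\mathsf L(B)\colon B\in\mathcal B(G_0)\}$.

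The set $\Delta(G_0)$ consists of all differences of consecutive elements of sets in $\mathcal L(G_0)$, and $G_0$ is \emph{half-factorial} if $\Delta(G_0)=\emptyset$. Otherwise $\min\Delta(G_0)=\gcd\Delta(G_0)$ by \cite[Proposition 1.4.4]{GHK}. Hence $\min\Delta(G_0)$ divides $\min\Delta(G_1)$ for every subset $G_1\subset G_0$ that is not half-factorial. Deleting $0$ from $G_0$ does not change $\Delta(G_0)$.

\medskip
\noindent
{\bf Subsets with two elements.}
Let $g,h\in G$ be distinct and nonzero, and set
\[
\Lambda=\{(i,j)\in\Z^2\colon ig+jh=0\}\,,\qquad\Lambda_+=\Lambda\cap\N_0^2\,.
\]
Then $(i,j)\mapsto g^ih^j$ is an isomorphism $\Lambda_+\to\mathcal B(\{g,h\})$. We use the classical Hirzebruch--Jung description of such monoids (\cite[Section 2.6]{Fu}, \cite[Section 1.6]{Od}). The atoms $v_i=(\alpha_i,\beta_i)$ of $\Lambda_+$, with $i\in[0,s+1]$, can be numbered such that
\begin{equation}\label{order}
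\ord(g)=\alpha_0>\ldots>\alpha_{s+1}=0\quad\text{and}\quad0=\beta_0<\ldots<\beta_{s+1}=\ord(h)\,.
\end{equation}
Any two consecutive atoms form a basis of $\Lambda$, and there are integers $c_i\ge2$ with
\begin{equation}\label{recursion}
v_{i-1}+v_{i+1}=c_iv_i\qquad\text{for all }i\in[1,s]\,.
\end{equation}
We set $\delta=\gcd(c_1-2,\ldots,c_s-2)\in\N_0$, with $\delta=0$ if $s=0$, and
\[
m=|\langle g\rangle\cap\langle h\rangle|\,,\qquad g'=\frac{\ord(g)}m\,g\,,\qquad h'=\frac{\ord(h)}m\,h\,.
\]
Each of $g'$ and $h'$ generates $\langle g\rangle\cap\langle h\rangle$. This notation is in force whenever a set $\{g,h\}$ is under discussion. The next lemma is known in substance (\cite{Ge,CCS}).

\begin{lemma}\label{2.1}~
\begin{enumerate}
\item There is a homomorphism $\varphi\colon\Lambda\to\Z/\delta\Z$ with $\varphi(v_i)=1$ for all $i\in[0,s+1]$. If $\delta=0$, then $\{g,h\}$ is half-factorial, and otherwise $\min\Delta(\{g,h\})=\delta$.
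\item If $m\ge2$ and $h'=-eg'$ with $e\in[1,m-1]$, then $m/e=[[c_1,\ldots,c_s]]$.
\item The set $\{g,h\}$ is half-factorial if and only if $g'=h'$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Define $\varphi$ by $\varphi(v_0)=\varphi(v_1)=1$ and apply \eqref{recursion}. It follows that all lengths of an element of $\Lambda_+$ are congruent modulo $\delta$. On the other hand, the element in \eqref{recursion} has the lengths $2$ and $c_i$. So if $\delta\ne0$, then $\min\Delta(\{g,h\})$ divides every $c_i-2$.

2. If $(i,j)\in\Lambda$, then $ig$ and $jh$ lie in $\langle g\rangle\cap\langle h\rangle$. Dividing the coordinates by $\ord(g)/m$ and $\ord(h)/m$ therefore transforms $\Lambda$ into the lattice $\{(i,j)\colon ig'+jh'=0\}$. The transformed atoms $(x_i,y_i)$ satisfy \eqref{recursion}, and
\begin{equation}\label{normalized}
(x_0,y_0)=(m,0)\,,\quad(x_1,y_1)=(e,1)\,,\quad x_s=1\,,\quad(x_{s+1},y_{s+1})=(0,m)\,.
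\end{equation}
The equations $x_{i-1}=c_ix_i-x_{i+1}$ yield the expansion of $m/e$.

3. If $m=1$, then $s=0$ and $g'=h'=0$. If $m\ge2$, then 2.\ shows that all $c_i$ equal $2$ if and only if $e=m-1$.
\end{proof}

Over a cyclic group, subsets with two elements control all minimal distances that are not very small.

\begin{lemma}\label{2.2}
Let $G$ be cyclic of order $n$, and let $G_0\subset G\setminus\{0\}$ be a set which is not half-factorial but all of whose subsets with two elements are half-factorial. Then $n$ is not a prime power and $\min\Delta(G_0)<\log n$.
\end{lemma}

\begin{proof}
We identify $G$ with $\frac1n\Z/\Z$ and write each $g\in G_0$ as $u_g/m_g+\Z$, where $m_g=\ord(g)$ and $\gcd(u_g,m_g)=1$. By Lemma \ref{2.1}.3, $u_g\equiv u_h$ modulo $\gcd(m_g,m_h)$ for all $g,h\in G_0$. Hence there is $u\in\Z$ with $u\equiv u_g\pmod{m_g}$ for all $g\in G_0$. For a sequence $S$ over $G_0$ we obtain $\sigma(S)=u\,\mathsf k(S)+\Z$. Since $u$ is coprime to all $m_g$, the sequence $S$ has sum zero if and only if $\mathsf k(S)\in\Z$. In particular, all sequences with cross number one are atoms. As $G_0$ is not half-factorial, there is an atom $A$ with $\mathsf k(A)\ge2$.

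Suppose that $n$ is a prime power, and arrange the summands of $\mathsf k(A)$ in decreasing order. Then $1$ and each partial sum are integer multiples of the next summand. So some partial sum equals $1$, which contradicts the minimality of $A$.

We regard sequences as elements of $\Z^{G_0}$, with standard basis $(\varepsilon_g)_{g\in G_0}$. Let $\Gamma$ be the subgroup generated by the atoms with cross number one. It contains all $m_g\varepsilon_g$. For distinct $g,h\in G_0$ and $m=\gcd(m_g,m_h)$, it also contains
\[
(m_g/m)\varepsilon_g-(m_h/m)\varepsilon_h\,,
\]
the difference of the atoms $g^{m_g/m}h^{m_h-m_h/m}$ and $h^{m_h}$. Given a prime $\ell$, choose $h\in G_0$ for which the $\ell$-adic valuation of $m_h$ is maximal. Then $N=\prod_{g\ne h}m_g/\gcd(m_g,m_h)$ is coprime to $\ell$, and $NA\equiv z\varepsilon_h\pmod\Gamma$ for some $z\in\Z$. Comparing cross numbers gives $m_h\mid z$, whence $NA\in\Gamma$. Since $\ell$ was arbitrary, $A\in\Gamma$. Thus $AU_1\cdot\ldots\cdot U_i=U'_1\cdot\ldots\cdot U'_j$ with atoms $U_\nu,U'_\nu$ of cross number one. Here $j=i+\mathsf k(A)$, and so
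\[
\min\Delta(G_0)\le\mathsf k(A)-1\,.
\]

It remains to apply the standard logarithmic bound for cross numbers (cf.\ \cite[Section 5.5]{GHK}), whose proof we recall. Let $S=g_1\cdot\ldots\cdot g_l$ arise from $A$ by deleting one term. By the pigeonhole principle, we can successively choose roots of unity $z_1,\ldots,z_l$ such that the number of characters $\chi$ of $G$ with $\chi(g_i)\ne z_i$ for all $i$ is at most
\[
n\prod_{i=1}^l\Big(1-\frac1{\ord(g_i)}\Big)<n\exp(-\mathsf k(S))\,.
\]
Since $S$ has no nonempty zero-sum subsequence, the element $\prod_i(X^{g_i}-z_i)$ of the group algebra $\mathbb C[G]$ has a nonzero coefficient at $X^0$. So at least one such character exists, and $\mathsf k(A)-1<\mathsf k(S)<\log n$.
\end{proof}

\section{Proof of Theorem \ref{1.1}}\label{3}

The core of this section is Proposition \ref{3.2}, which holds over every finite abelian group. We first choose the parameters of the construction. For numbers $t_1,\ldots,t_k$ and $E\subset[1,k]$ we write $t_E=\sum_{i\in E}t_i$.

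\begin{lemma}\label{3.1}
Let $d,\delta\in\N$ with $d\mid\delta$. There are $k\in\N_0$ and $t_1,\ldots,t_k\in d\N$ with the following properties.
\begin{enumerate}
\item $\{t_E\colon E\subset[1,k]\}=d\cdot[0,\delta/d-1]$.
\item If all elements of $J\subset[1,k]$ have the same parity, then $t_J+|J|\le\delta$.
\item If $i\in[1,k]$ and all elements of $J\subset[1,i-1]$ have the same parity, then $t_J+|J|\le t_i+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $q=\delta/d$, we find $t_1,\ldots,t_k\in d\N$ with $t_{[1,k]}=(q-1)d$ and
\[
t_{[1,i-1]}\le t_i\le t_{[1,i-1]}+d\qquad\text{for all }i\in[1,k]\,.
\]
For $q=1$ take $k=0$. For $q\ge2$ take the numbers belonging to $\lceil q/2\rceil$ and append $\lfloor q/2\rfloor d$. The upper bounds on the $t_i$ imply 1.

Let $i\in[1,k+1]$, and let all elements of $J\subset[1,i-1]$ have the same parity. For every $j\in J\setminus\{1\}$ we have $j-1\notin J$ and $t_{j-1}\ge1$. Hence $t_J+|J|\le t_{[1,i-1]}+1$. For $i=k+1$ this gives 2., and for $i\le k$ it gives 3.
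\end{proof}

\begin{proposition}\label{3.2}
Let $G$ be a finite abelian group and let $\{g,h\}\subset G$ be a set that is not half-factorial. Then every positive divisor of $\min\Delta(\{g,h\})$ lies in $\Delta_1(G)$.
\end{proposition}

\begin{proof}
Let $d$ divide $\delta=\min\Delta(\{g,h\})$, and let $t_1,\ldots,t_k$ be as in Lemma \ref{3.1}. Choose $\kappa\in[1,s]$ with $c_\kappa>2$, so that $c_\kappa\ge\delta+2$, and put $v=v_\kappa=(\alpha,\beta)\in\N^2$. By \eqref{order} and \eqref{recursion}, we have $\alpha_{\kappa-1}=c_\kappa\alpha-\alpha_{\kappa+1}>(\delta+1)\alpha$, and likewise $\beta_{\kappa+1}>(\delta+1)\beta$. Therefore
\begin{equation}\label{large}
\alpha_j>(\delta+1)\alpha\ \text{ for all }j<\kappa\qquad\text{and}\qquad\beta_j>(\delta+1)\beta\ \text{ for all }j>\kappa\,.
\end{equation}
For $i\in[1,k]$ we define $f_i\in G$ and $\omega_i\in\N_0^2$ by
\[
\begin{aligned}
f_i&=(t_i\alpha+1)g\,,&\omega_i&=(t_i\alpha+1,0)&&\text{if $i$ is odd,}\\
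f_i&=(t_i\beta+1)h\,,&\omega_i&=(0,t_i\beta+1)&&\text{if $i$ is even.}
\end{aligned}
\]
For $E\subset[1,k]$ let $\omega_E=\sum_{i\in E}\omega_i$. If $\lambda\in\Lambda$ and $\lambda\ge\omega_E$, say $\lambda-\omega_E=(x,y)$, we set
\[
S(E,\lambda)=g^xh^y\prod_{i\in E}f_i\in\mathcal B(G)\,.
\]
This sequence is nonempty if $\lambda\ne0$, and $S(E,\lambda)S(E',\lambda')=S(E\cup E',\lambda+\lambda')$ for disjoint sets $E$ and $E'$. Conversely, every decomposition of $S(E,\lambda)$ into zero-sum sequences can be written as $\prod_\nu S(E_\nu,\lambda_\nu)$, where $E$ is the disjoint union of the $E_\nu$ and $\lambda=\sum_\nu\lambda_\nu$. To see this, label the terms of $S(E,\lambda)$ as in its definition and distribute the labelled terms among the factors. In particular, it does no harm if some of the elements $g,h,f_1,\ldots,f_k$ coincide.

Let $w_i=v_0$ for odd $i$ and $w_i=v_{s+1}$ for even $i$. We need two assertions.
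\begin{enumerate}
\item[{\bf A1.}] If $S(E,\lambda)$ is an atom, then $\varphi(\lambda)\equiv1\pmod d$.
\item[{\bf A2.}] For every $i\in[1,k]$, both $S(\{i\},w_i)$ and $S(\{i\},(t_i+1)v)$ are atoms.
\end{enumerate}

\smallskip
{\it Proof of {\bf A1}.} Let $I$ and $J$ be the sets of odd and of even elements of $E$, and write $\lambda=(\xi,\eta)$. Then
\[
\xi\ge\alpha t_I+|I|\qquad\text{and}\qquad\eta\ge\beta t_J+|J|\,.
\]
Suppose that
\begin{equation}\label{split}
\lambda-t_Iv=\mu_1+\ldots+\mu_l\quad\text{with $l\ge1$ and atoms $\mu_1,\ldots,\mu_l$ of $\Lambda_+$}\,.
\end{equation}
The first coordinates of the $\mu_\nu$ add up to at least $|I|$. So $I$ is a disjoint union of possibly empty sets $I_1,\ldots,I_l$ such that $|I_\nu|$ is at most the first coordinate of $\mu_\nu$. The vectors $\lambda_\nu=\mu_\nu+t_{I_\nu}v$ are nonzero, have sum $\lambda$, and satisfy $\lambda_\nu\ge\omega_{I_\nu}$. Suppose further that
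\begin{equation}\label{room}
\text{the second coordinate of some $\lambda_\nu$ is at least $\beta t_J+|J|$}\,.
\end{equation}
Adjoining $J$ to this set $I_\nu$, we obtain a decomposition of $S(E,\lambda)$ into $l$ nonempty zero-sum sequences. Hence $l=1$ and $\varphi(\lambda)\equiv1+t_I\equiv1\pmod d$. Thus it suffices to verify \eqref{split} and \eqref{room}, or their counterparts with $I$ and $J$ and the two coordinates interchanged.

\smallskip
\noindent
CASE 1: $\alpha\eta\ne\beta\xi$.

By symmetry, let $\alpha\eta>\beta\xi$. The vector $\lambda-t_Iv$ satisfies the same strict inequality and has a nonnegative first coordinate. So it is a nonzero element of $\Lambda_+$, which gives \eqref{split}. By \eqref{order}, $\alpha\beta_j\le\beta\alpha_j$ for all $j\le\kappa$. Hence some $\mu_\nu$ equals $v_j$ with $j>\kappa$. By \eqref{large} and Lemma \ref{3.1}.2, its second coordinate exceeds $\beta(t_J+|J|)$, and \eqref{room} follows.

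\smallskip
\noindent
CASE 2: $\alpha\eta=\beta\xi$.

Since $v$ belongs to a basis of $\Lambda$, we have $\lambda=Nv$ with $N\in\N$. If $E=\emptyset$, then $N=1$ and we are done. Otherwise let $i=\max E$, and by symmetry let $i\in I$. Then $N\alpha>\alpha t_I$, whence \eqref{split} holds with $l=N-t_I$ and all $\mu_\nu=v$. If $i\in I_\nu$, then $\lambda_\nu\ge(t_i+1)v$. Since $(t_i+1)\beta\ge\beta(t_J+|J|)$ by Lemma \ref{3.1}.3, we obtain \eqref{room}.

\smallskip
{\it Proof of {\bf A2}.} By symmetry, let $i$ be odd. Since $t_i\alpha+1\le(t_i+1)\alpha\le\delta\alpha<\alpha_0$, both sequences are defined. If $S(\{i\},\lambda)$ is not an atom, then it has a factor $S(\emptyset,v_j)$ with $v_j\le\lambda-\omega_i$. For $\lambda=v_0$ this is impossible by \eqref{order}. For $\lambda=(t_i+1)v$ it means that $\alpha_j\le\alpha-1$ and $\beta_j\le(t_i+1)\beta\le\delta\beta$. The first inequality forces $j>\kappa$, and then the second one contradicts \eqref{large}.

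\smallskip
Now let $W_i=S(\emptyset,w_i)$ and $V=S(\emptyset,v)$, and put
\[
B=S\Big([1,k],\ \sum_{i=1}^k\big(w_i+(t_i+1)v\big)\Big)\,.
\]
By {\bf A2}, every $E\subset[1,k]$ gives rise to a factorization
\[
B=\prod_{i\in E}\Big(S(\{i\},w_i)\,V^{t_i+1}\Big)\prod_{i\in[1,k]\setminus E}\Big(S(\{i\},(t_i+1)v)\,W_i\Big)
\]
of length $2k+t_E$. Hence $2k+d\cdot[0,\delta/d-1]\subset\mathsf L(B)$. Choose $C\in\mathcal B(\{g,h\})$ and $y\in\N$ with $\{y,y+\delta\}\subset\mathsf L(C)$. Then, for every $N\in\N$,
\[
2k+Ny+d\cdot[0,(N+1)\delta/d-1]\subset\mathsf L(B)+\mathsf L(C^N)\subset\mathsf L(BC^N)\,.
\]
On the other hand, $BC^N=S([1,k],\lambda)$ for some $\lambda\in\Lambda$, and {\bf A1} shows that every element of $\mathsf L(BC^N)$ is congruent to $\varphi(\lambda)$ modulo $d$. Thus $d\in\Delta_1(G)$.
\end{proof}

For example, let $\ord(g)=11$, $h=-g$, and $d=3$. Then $\delta=9$, the adjoined terms are $4g$ and $-4g$, and
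\[
\mathsf L\big(g^{11}(-g)^{11}\big)=\{2,11\}\,,\qquad\mathsf L\big((4g)(-4g)g^{11}(-g)^{11}\big)=\{3,6,9,12\}\,.
\]

\begin{proof}[Proof of Theorem \ref{1.1}]
(a) $\Rightarrow$ (b) This is part of Theorem A.

(b) $\Rightarrow$ (c) Let $G_0\subset G\setminus\{0\}$ be a set that is not half-factorial and satisfies $d\mid\min\Delta(G_0)$. By Lemma \ref{2.2} and the assumption on $n$ and $d$, some subset $\{g,h\}\subset G_0$ is not half-factorial. Then $d$ divides $\min\Delta(\{g,h\})$, and (c) follows from Lemma \ref{2.1}.

(c) $\Rightarrow$ (a) Choose $g\in G$ of order $m$ and put $h=-eg$. By Lemma \ref{2.1}, the set $\{g,h\}$ is not half-factorial and $d$ divides its minimal distance. Now apply Proposition \ref{3.2}.
\end{proof}

\section{Proof of Theorem \ref{1.2}}\label{4}

We have to find divisors of minimal distances that are not minimal distances themselves. The numbers $(n-a-b)/(ab)$ and their role as large minimal distances of $C_n$ appear in the work of Plagne and Schmid \cite{PS}. We need such a description down to the order of magnitude $\sqrt n$, and we derive what is required from Section \ref{2}.

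\begin{lemma}\label{4.1}
Let $\{g,h\}$ be a subset of a finite abelian group that is not half-factorial, and let $d\mid\delta$.
\begin{enumerate}
\item If exactly one $c_i$ exceeds $2$, then there are $a,b\in\N$ with $m=a+b+ab\delta$ and $ag'+bh'=0$.
\item Otherwise there are $a_0,a_1,a_2\in\N$ with $a_0+a_1+a_2\equiv m\pmod d$ and
\[
m\ge y+a_2(1+da_0+dy)\,,\qquad\text{where }y=a_0+a_1(1+da_0)\,.
\]
In particular, $m\ge d^2+4d+3$.
\end{enumerate}
Conversely, for all $a,b,\delta\in\N$, a cyclic group of order $a+b+ab\delta$ has a subset with two elements and minimal distance $\delta$.
\end{lemma}

\begin{proof}
We use the transformed atoms $(x_i,y_i)$ from \eqref{normalized}. By \eqref{recursion},
\[
y_{i+1}-y_i=(y_i-y_{i-1})+(c_i-2)y_i\qquad\text{for all }i\in[1,s]\,.
\]
So the differences $y_{i+1}-y_i$ start with $1$, do not decrease, and are congruent to $1$ modulo $d$. In particular, $m\equiv s+1\pmod d$.

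1. Let $b$ be the index with $c_b>2$, and put $a=s+1-b$. Then $c_b=\delta+2$, $y_b=b$, and $m=b+a(1+\delta b)$. In the same way, starting from $x_{s+1}=0$ and $x_s=1$, we get $x_b=a$. Thus $ag'+bh'=0$.

2. Let $a_0$ and $a_0+a_1$ be the two smallest indices $i$ with $c_i>2$, and put $a_2=s+1-a_0-a_1$. Then $y_{a_0}=a_0$, and the following differences are at least $1+da_0$. Hence $y_{a_0+a_1}\ge y$, and the last $a_2$ differences are at least $1+da_0+dy$. The resulting bound is increasing in each $a_i$ and equals $d^2+4d+3$ for $a_0=a_1=a_2=1$.

For the converse, write $[[2,\ldots,2,\delta+2,2,\ldots,2]]$, with $b-1$ entries before and $a-1$ entries after $\delta+2$, as a reduced fraction $m/e$. If $g$ has order $m$, then $\{g,-eg\}$ has minimal distance $\delta$ by Lemma \ref{2.1}, and the computation in 1.\ gives $m=a+b+ab\delta$.
\end{proof}

\begin{lemma}\label{4.2}
Let $p$ be a prime, let $w\in[2,p-1]$ with $w^2-3w+3<p$, and let $G_0\subset C_p\setminus\{0\}$. Suppose that for any two distinct $g,h\in G_0$ there are $a,b\in\N$ with $a+b=w$ and $ag+bh=0$. Then $|G_0|\le2$.
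\end{lemma}

\begin{proof}
Suppose that $g_1,g_2,g_3\in G_0$ are distinct. Then there are $a_i,b_i\in\N$ with $a_i+b_i=w$ such that
\[
a_1g_1=-b_1g_2\,,\qquad a_2g_2=-b_2g_3\,,\qquad a_3g_3=-b_3g_1\,.
\]
So $p$ divides the positive integer $N=a_1a_2a_3+b_1b_2b_3$. Since $b_i\equiv-a_i\pmod w$, also $w$ divides $N$, whence $N\ge pw$. But $N$ is an affine function of each $a_i\in[1,w-1]$, and therefore
\[
N\le\max\{(w-1)^3+1,\ (w-1)^2+(w-1)\}=w(w^2-3w+3)<pw\,,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{4.3}
Let $p$ be an odd prime and let $d\in\N$ with $(d+1)^2\ge p$.
\begin{enumerate}
\item The sum $a+b$ is the same for all representations $p=a+b+ab\delta$ with $a,b\in\N$ and $\delta\in d\N$.
\item We have $d\in\Delta^*(C_p)$ if and only if $p=a+b+abd$ for some $a,b\in\N$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $w=a+b$. Since $ab\ge w-1$, we have
\begin{equation}\label{wbound}
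(d+1)^2\ge p\ge w+(w-1)d=(w-1)(d+1)+1\,.
\end{equation}
Thus $w\in[2,d+1]$, and $w$ is determined by $w\equiv p\pmod d$.

2. The condition is sufficient by Lemma \ref{4.1}. Conversely, let $G_0\subset C_p\setminus\{0\}$ with $\min\Delta(G_0)=d$. Then $|G_0|\ge2$. By Lemma \ref{2.1}.3, no subset $\{g,h\}\subset G_0$ with $g\ne h$ is half-factorial, and its minimal distance $\delta$ is a multiple of $d$. Since $p<d^2+4d+3$, Lemma \ref{4.1} gives $p=a+b+ab\delta$ and $ag+bh=0$. By 1., the number $w=a+b$ does not depend on $\{g,h\}$. From \eqref{wbound} and $w\le d+1$ we get $p\ge w^2-w+1>w^2-3w+3$. Lemma \ref{4.2} yields $|G_0|=2$, whence $\delta=d$.
\end{proof}

\begin{lemma}\label{4.4}
Let $p$ be an odd prime, let $\ell$ be a prime, and let $b=\ell^fu$ with $f\in\N_0$ and $u\in[1,\ell-1]$. Suppose that $d=(p-1-b)/(b\ell)$ is an integer. If $d\ge1$ and $(d+1)^2\ge p$, then $d\in\Delta_1(C_p)\setminus\Delta^*(C_p)$. Both inequalities hold if $(b\ell)^2\le p$.
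\end{lemma}

\begin{proof}
Since $p=1+b+b(\ell d)$, Lemma \ref{4.1} and Proposition \ref{3.2} show that $d\in\Delta_1(C_p)$. Assume that $d\in\Delta^*(C_p)$. By Proposition \ref{4.3}, $p=a'+b'+a'b'd$ with $a',b'\in\N$ and $a'+b'=1+b$. Hence $a'b'=b\ell$. The numbers $a'$ and $b'$ are coprime because $p$ is prime. So one of them is divisible by $\ell^{f+1}\ge b+1$, which contradicts $a'+b'=b+1$. The last statement follows from $d+1\ge p/(b\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.2}.1]
First let $p\in\{3,5,7,13\}$. By Proposition \ref{4.3}, every $d\in\Delta^*(C_p)$ with $d\ge4$ has the form $(p-a-b)/(ab)$, and so $d\in\{5,11\}$. Thus $\Delta^*(C_p)$ contains no composite number. It contains $1$, by Lemma \ref{4.1} with $a=\delta=1$ and $b=(p-1)/2$. Hence it is closed under taking divisors, and Theorem A gives $\Delta^*(C_p)=\Delta_1(C_p)$.

Now let $p\notin\{3,5,7,13\}$, and let $q$ be the least positive integer that does not divide $p-1$. Then $q\in[3,p-2]$ is a prime power, say $q=\ell^{f+1}$. Let $b\in[1,q-1]$ be the remainder of $p-1$ modulo $q$. Both $b$ and $\ell^f$ divide $p-1$. Hence $b=\ell^fu$ with $u\in[1,\ell-1]$, and $p-1-b$ is divisible by $\lcm(b,q)=b\ell$. Moreover, $b\le q-2$ because $q\nmid p$. By Lemma \ref{4.4}, we may suppose that $p<(b\ell)^2$. Note that $\lcm(1,\ldots,q-1)$ divides $p-1$.

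\smallskip
\noindent
CASE 1: $q\notin\{5,7\}$.

We show that this case does not occur. If $q=3$, then $p<9$. If $q=4$, then $p<16$ and $p\equiv7\pmod{12}$. Both are excluded by the choice of $p$. If $q\in\{8,9\}$, then $(b\ell)^2\le18^2<420<p$. If $q=11$, then $p-1=2520j$ with $j\in\N$ and $b\equiv j\pmod{11}$. So $b\le\min\{j,9\}$ and $(11b)^2\le1089j<p$. If $q\ge13$, then
\[
p>\lcm(1,\ldots,q-1)\ge q^2(q-1)^2\ge(b\ell)^2\,.
\]
Indeed, for $q=13,16,17$ the least common multiple equals $27720$, $360360$, and $720720$. For $q\ge19$ we use the elementary bound $\lcm(1,\ldots,q-1)\ge2^{q-2}$ together with $2^{q-2}\ge q^4$.

\smallskip
\noindent
CASE 2: $q\in\{5,7\}$.

If $q=5$ and $b=1,2,3$, then $p\equiv37,13,49\pmod{60}$, respectively, and $p<25b^2$. This leaves $p\in\{73,109\}$. If $q=7$ and $b=1,\ldots,5$, then $p\equiv121,241,361,61,181\pmod{420}$, respectively, and $p<49b^2$. This leaves $p\in\{61,181,601,1021\}$. For five of these six primes, Lemma \ref{4.4} applies with $\ell=2$ and the following new values of $b$.
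\[
\begin{array}{c|ccccc}
p&61&109&181&601&1021\\ \hline
b&4&4&4&8&4\\
d&7&13&22&37&127
\end{array}
\]

It remains to treat $p=73$. Since $73=1+8+8\cdot8$, Lemma \ref{4.1} and Proposition \ref{3.2} give $4\in\Delta_1(C_{73})$. Assume that $\min\Delta(G_0)=4$ for some $G_0\subset C_{73}\setminus\{0\}$, and apply Lemma \ref{4.1} with $d=4$ to any two distinct elements $g,h\in G_0$.

In the situation of Lemma \ref{4.1}.2, we would have $a_0+a_1+a_2\equiv1\pmod4$ and hence $a_0+a_1+a_2\ge5$. At the triples $(3,1,1)$, $(1,3,1)$, $(1,1,3)$, $(2,2,1)$, $(2,1,2)$, and $(1,2,2)$, the lower bound for $m=73$ takes the values $93$, $85$, $93$, $109$, $117$, and $109$. Since the bound is increasing in each $a_i$, this is impossible.

Thus $73=a+b+ab\delta$ with $4\mid\delta$, and $ag+bh=0$. The number $w=a+b$ satisfies $w\equiv1\pmod4$, and $ab\ge w-1$ divides $(73-w)/4$. So $w\in\{5,9,13\}$, and $ab$ divides $17$, $16$, or $15$, respectively. The only solution is $\{a,b\}=\{1,8\}$, with $\delta=8$. Lemma \ref{4.2} with $w=9$ gives $|G_0|=2$, whence $\min\Delta(G_0)=8$, a contradiction.
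\end{proof}

\begin{proposition}\label{4.5}
Let $n\ge3$ and let $d\in\Delta^*(C_n)$ be a divisor of $n-2$ with $d\ge\sqrt{2n}$. Then $d\in\{n-2,(n-2)/2\}$.
\end{proposition}

\begin{proof}
Let $G_0\subset C_n\setminus\{0\}$ with $\min\Delta(G_0)=d$. Since $d>\log n$, Lemma \ref{2.2} provides a subset $\{g,h\}\subset G_0$ that is not half-factorial. Consider any such subset. As $m\le n<d^2$, Lemma \ref{4.1} gives $m=a+b+ab\delta$ and $ag'+bh'=0$, where $d\mid\delta$. Put $w=(n/m)(a+b)$. Then $w\equiv n\equiv2\pmod d$. Since $2ab\ge a+b$, we have $n\ge w+wd/2$, and so $2\le w<2n/d\le d$. Therefore $w=2$, which means that $m=n$ and $a=b=1$. Thus $g$ has order $n$ and $h=-g$.

Let $x\in G_0\setminus\{g,-g\}$. By the above, $\{g,x\}$ and $\{-g,x\}$ are half-factorial. Lemma \ref{2.1}.3 gives $x=(n/\ord(x))g=-x$. Hence either $G_0=\{g,-g\}$ and $d=n-2$, or $n$ is even and $G_0=\{g,-g,x\}$ with $x=(n/2)g$.

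In the latter case, the atoms containing $x$ are $x^2$, $xg^{n/2}$, and $x(-g)^{n/2}$. Replacing $x$ by $g^{n/2}$ defines a homomorphism $\mathcal B(G_0)\to\mathcal B(\{g,-g\})$ that maps every atom to an atom or to a product of $n/2$ atoms. Since $\min\Delta(\{g,-g\})=n-2$, all lengths of an element of $\mathcal B(G_0)$ are congruent modulo $(n-2)/2$. So $(n-2)/2$ divides $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.2}.2]
Fix $M\ge3$, and suppose that $n-2$ has a prime divisor $\ell\in[3,M]$. If $g$ generates $C_n$, then $\min\Delta(\{g,-g\})=n-2$, and Proposition \ref{3.2} shows that $d=(n-2)/\ell\in\Delta_1(C_n)$. If $n$ is large in terms of $M$, then $d\ge\sqrt{2n}$, and Proposition \ref{4.5} shows that $d\notin\Delta^*(C_n)$. Hence the set of all $n$ with $\Delta^*(C_n)=\Delta_1(C_n)$ has upper density at most $\prod_\ell(1-1/\ell)$, where $\ell$ runs through the primes in $[3,M]$. This product tends to zero as $M\to\infty$.
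\end{proof}

\begin{thebibliography}{9}

\bibitem{CCS}
S.~Chang, S.T.~Chapman, and W.W.~Smith, \emph{On minimum delta set values in block monoids over cyclic groups}, Ramanujan J. \textbf{14} (2007), 155--171.

\bibitem{Fu}
W.~Fulton, \emph{Introduction to Toric Varieties}, Ann. of Math. Stud., vol.~131, Princeton University Press, 1993.

\bibitem{Ge}
A.~Geroldinger, \emph{On non-unique factorizations into irreducible elements II}, Number Theory, Vol.~II (Budapest, 1987), Colloq. Math. Soc. J\'anos Bolyai, vol.~51, North-Holland, 1990, pp.~723--757.

\bibitem{GHK}
A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Pure and Applied Mathematics, vol.~278, Chapman \& Hall/CRC, 2006.

\bibitem{GZ}
A.~Geroldinger and Q.~Zhong, \emph{The set of minimal distances in Krull monoids}, Acta Arith. \textbf{173} (2016), 97--120.

\bibitem{Od}
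T.~Oda, \emph{Convex Bodies and Algebraic Geometry}, Springer, 1988.

\bibitem{PS}
A.~Plagne and W.A.~Schmid, \emph{On congruence half-factorial Krull monoids with cyclic class group}, J. Comb. Algebra \textbf{3} (2019), 331--400.

\bibitem{Sc}
W.A.~Schmid, \emph{Differences in sets of lengths of Krull monoids with finite class group}, J. Th\'eor. Nombres Bordeaux \textbf{17} (2005), 323--345.

\bibitem{Zh}
Q.~Zhong, \emph{On the Characterization Problem for Krull monoids with homocyclic class group}, arXiv:2610.34288.

\end{thebibliography}

\end{document}
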